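\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}

\title{A short proof of the effect of scale\\ on long-range random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $n$ vertices on a circle and join pairs within distance $L$ independently, so that the mean degree is about $c>1$. Berestycki and Pymar proved that a giant component exists if $L\ge(\log n)^{2+\xi}$ and does not exist if $L=o(\log n)$. We give a short, self-contained proof of their theorem. Sellke's threshold construction turns the existence of the giant component into a statement about bounded superharmonic functions on $\Z$, so that neither branching random walks nor sprinkling are needed. The proof works as soon as $L\ge A\log n$, with $A=A(c)$, and also shows that the second largest component has size $O(\log n)$.
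\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 05C80, 60K35; secondary 92D30.\\
\textit{Key words and phrases.} Random graphs, giant component, percolation, Sellke construction.

\section{Introduction and results}

\subsection{Random graph results}

Let $V=\Z/n\Z$ and let $L=L(n)\ge1$ be an integer. Call two distinct vertices \emph{neighbors} if their distance around the circle is at most $L$, and call such a pair an \emph{edge}. We may assume $L\le n/2$, since larger values create no further edges. Every vertex has $D=\min(2L,n-1)$ neighbors. Fix $c>0$, open uniformly chosen edges at the times of a rate one Poisson process, and let $G$ be the graph of open edges at time $cn/2$. Thus edges are open independently with probability
\[
p=1-e^{-c/D}.
\]
Note that $Dp\le c$, and that $Dp$ and $2Lp$ tend to $c$ if $L\to\infty$.

Write $\Lambda^1\ge\Lambda^2\ge\cdots$ for the sizes of the components of $G$. Let $Z$ be the total progeny of a Galton--Watson tree with $\operatorname{Poisson}(c)$ offspring, and put $\theta(c)=\P(Z=\infty)$. For $c>1$ this is the unique positive solution of $s=1-e^{-cs}$, and it is continuous in $c$. ``With high probability'' refers to the limit $n\to\infty$.

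\begin{theorem}\label{T}
There are constants $A,K<\infty$, depending only on $c$, for which the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $c<1$, then $\Lambda^1\le K\log n$ with high probability.
\item[\textup{(ii)}] If $c>1$ and $L\ge A\log n$ for all large $n$, then
\[
\Lambda^1/n\to\theta(c)
\]
in probability, and $\Lambda^2\le K\log n$ with high probability.
\item[\textup{(iii)}] If $a>0$ and $\limsup L/\log n<4a/c$, then $\Lambda^1/n^a\to0$ in probability. In particular, when $L=o(\log n)$ this holds for every $a>0$.
\end{enumerate}
\end{theorem}

This contains the main result of \citet{BP}, their Theorem~1. There, part (ii) assumes $L\ge(\log n)^{2+\xi}$ for some $\xi>0$ and gives $\Lambda^2/n\to0$, and part (iii) assumes $L=o(\log n)$. Those authors ask what happens between $\log n$ and $(\log n)^2$. By Theorem~\ref{T}, the giant component appears when $L$ is of order $\log n$.

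All the difficulty lies in (ii). We explore a component once, to the end, but attach the randomness to the vertices: each vertex has an independent threshold, and it belongs to the component whenever at least that many of its neighbors do. By the law of large numbers for the thresholds, the local density $x$ of the \emph{finished} component nearly satisfies $x\ge1-e^{-c\bar x}$, where $\bar x$ is a moving average of $x$. Since random walk on $\Z$ is recurrent, this forces $x$ to be either small everywhere or larger than $\theta(c)/2$ everywhere. A component of the first kind has a large boundary, and so is unlikely to have more than $K\log n$ vertices. A count of the remaining vertices leaves room for exactly one component of the second kind.

Parts (i) and (iii) take a few lines each, and we follow the ideas of Berestycki and Pymar for them.

\subsection{Relation to other work, and open problems}

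\textit{The original proof.} \citet[Lemmas 4--15]{BP} obtain (ii) by steering a component around the circle. They couple it with killed and erased branching random walks, hold vertices in reserve, iterate over strips, and then join two such explorations, with a separate argument when $L$ is comparable to $n$. Lemmas \ref{Lthreshold}--\ref{Ldichotomy} below take the place of this construction. We never need to know where the exploration goes, and we never join two components.

\textit{Long-range percolation.} \citet{Penrose} studied the analogous model on $\Z^d$, $d\ge2$, and \citet{BJR07} rederived the main part of his result from the theory of inhomogeneous random graphs. A similar route should give a giant component on the circle when $L\gg\log n$, by applying the exponential bounds of \citet[Theorem 1.4]{BJR10} to overlapping arcs. That route takes a general existence, uniqueness and stability theorem for the giant component as its input. We assume no result about giant components, not even for the complete graph. The sprinkling argument of \citet{DK} for regular graphs assumes that every set $U$ with $|U|\le n/2$ has at least a constant times $|U|$ boundary edges, which fails here if $L=o(\sqrt n)$.

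\textit{Epidemic models.} Our two main ingredients come from epidemic theory. The thresholds of Lemma~\ref{Lthreshold} are due to \citet{Sellke}; see \citet{ST85,ST86} for chain-binomial and multitype epidemics. Lemma~\ref{Lliouville} is a discrete version, allowing a small error, of the pandemic threshold theorem of \citet{Kendall}, which was developed by \citet{Thieme} and \citet{Diekmann}. Its reduction to a linear convolution inequality is in the spirit of Diekmann's paper. For a stochastic lattice epidemic with large villages, the final proportion of infected individuals was found by \citet{ZZ}. The contribution of this note is the observation that the two ingredients together control a component on the whole circle at once.

\textit{Gaps in the component sizes.} Identifying the giant component through a gap in the possible sizes is a classical strategy; see \citet{Karp}. The use of a single sequence of coins in Lemma~\ref{Lexplore} is as in \citet{KS}.

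\textit{The critical scale.} Theorem~\ref{T} rules out a giant component when $\limsup L/\log n<4/c$. Our constant $A$ comes from a compactness argument, and we do not determine whether there is a sharp threshold for $L/\log n$.

\textit{Organization of the paper.} Section~\ref{Sexplore} contains two lemmas on the exploration of a component, which do not use the geometry of the circle. Theorem~\ref{T} is proved in Section~\ref{Sproof}.

\section{Exploration of the components of the random graph}\label{Sexplore}

Fix $v\in V$. Let $C$ be the vertex set of its component in $G$, and let $\partial C$ be the set of edges with exactly one endpoint in $C$. We reveal $C$ by breadth-first search. At the start only $v$ is discovered. The discovered vertices take one turn each, in order of discovery. In its turn, $u$ tests, in a fixed order, the edge to each undiscovered neighbor $w$. If the edge is open, the test succeeds and $w$ is discovered. When the search stops, exactly $|C|-1$ tests have succeeded, and every edge of $\partial C$ has been tested without success.

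No edge is tested twice. Hence we may generate $C$ from a supply of independent coins with success probability $p$, answering each test by an unused coin selected in any way that depends only on the past. The next two lemmas correspond to two ways of selecting the coin. Put $\rho(\lambda)=\lambda e^{1-\lambda}$, which is less than $1$ for $\lambda\ne1$.

\begin{lemma}\label{Lexplore}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item[\textup{(a)}] If $c<1$, then $\P(|C|>k)\le\rho(c)^k$.
\item[\textup{(b)}] If $\lambda>1$, then $\P(|C|=k,\ p|\partial C|\ge\lambda k)\le\rho(\lambda)^k$.
\item[\textup{(c)}] If $L\to\infty$ and $k$ is fixed, then $\P(|C|>k)\to\P(Z>k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the coins in order from a single sequence. The number $S_r$ of successes among its first $r$ terms satisfies $\E (z^{S_r})\le e^{rp(z-1)}$ for all $z>0$.

(a) If $|C|>k$, the first $k$ turns produce at least $k$ successes in at most $kD$ tests, so $S_{kD}\ge k$. Apply Markov's inequality with $z=1/c$.

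(b) On this event at least $r=\lceil\lambda k/p\rceil$ tests are made, so $S_r\le k$. Apply Markov's inequality with $z=1/\lambda$.

(c) Whether $|C|>k$ is decided within $k$ turns, each beginning with at most $k$ discovered vertices. Given the past, the number of discoveries in such a turn is $\operatorname{Bin}(D-s,p)$ for some $0\le s\le k$. Each of these laws tends to $\operatorname{Poisson}(c)$ in total variation. So these turns can be coupled to agree, with high probability, with those of the breadth-first search of the Galton--Watson tree.
\end{proof}

\begin{lemma}\label{Lthreshold}
The set $C$ can be constructed together with i.i.d.\ variables $(T_w)_{w\in V}$, with $\P(T_w>r)=(1-p)^r$ for integers $r\ge0$, so that every $w\notin C$ has fewer than $T_w$ neighbors in $C$.
\end{lemma}

\begin{proof}
Give each vertex $w$ its own infinite sequence of coins, and let $T_w$ be the position of the first success in it. Answer each test of an edge leading to an undiscovered vertex $w$ by the next coin of $w$. If $w\notin C$ has $r$ neighbors in $C$, then all $r$ of the corresponding edges were tested, so the first $r$ coins of $w$ failed.
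\end{proof}

We will also use two standard inequalities. The first, due to \citet{Hoeffding}, states that
\begin{equation}\label{EH}
\P\bigl(\operatorname{Bin}(m,q)\le(q-\eps)m\bigr)\le e^{-2\eps^2m},\qquad\eps>0.
\end{equation}
The second is a case of the Efron--Stein inequality [see \citet{Steele}]. If $N$ is a function of $r$ independent $\operatorname{Bernoulli}(p)$ variables, and changing one of them changes $N$ by at most $\Delta$, then
\begin{equation}\label{EES}
\var(N)\le rp\Delta^2.
\end{equation}

\section{Proof of Theorem \ref{T}}\label{Sproof}

For (i), take $k=\lceil2\log n/\log(1/\rho(c))\rceil$ in Lemma~\ref{Lexplore}(a). Then $\P(|C|>k)\le n^{-2}$, and summing over $v$ gives $\P(\Lambda^1>k)\le1/n$. Part (ii) needs two more lemmas.

\subsection{A deterministic dichotomy}

Fix $b>1$ and an integer $M\ge1$. For a sequence $x=(x_j)_{j\in\Z}$ and for $s\ge0$, write
\[
\bar x_j=\frac1{2M+1}\sum_{|i-j|\le M}x_i,\qquad g(s)=1-e^{-bs}.
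\]
The function $g$ is increasing and strictly concave, and it fixes $0$ and $\theta(b)$. In particular, $g(s)>s$ for $0<s<\theta(b)$.

\begin{lemma}\label{Lliouville}
Let $0<\eta<\alpha<\theta(b)$. There is $\eps>0$ such that, if $x\in[0,1]^{\Z}$ satisfies
\begin{equation}\label{Esuper}
x_j\ge g(\bar x_j)-\eps\qquad\text{for all }j\in\Z,
\end{equation}
then either $x_j\le\eta$ for all $j$, or $x_j\ge\alpha$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that there is a counterexample $x$ for every $\eps>0$. The sets $\{j:x_j>\eta\}$ and $\{j:x_j<\alpha\}$ are nonempty and cover $\Z$, so they are at distance at most $1$. After a translation, therefore, $x_0>\eta$ and $\min(x_{-1},x_0,x_1)<\alpha$. Let $\eps\to0$ along a sequence for which these counterexamples converge pointwise. The limit, again denoted by $x$, satisfies
\[
x_j\ge g(\bar x_j)\ \text{ for all }j,\qquad x_0\ge\eta,\qquad\min(x_{-1},x_0,x_1)\le\alpha.
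\]
Put $y_j=\min(x_j,\theta(b))$. Then $g(\bar y_j)\le g(\bar x_j)\le x_j$ and $g(\bar y_j)\le g(\theta(b))=\theta(b)$, so
\begin{equation}\label{Ey}
y_j\ge g(\bar y_j)\ge\bar y_j.
\end{equation}
Let $(X_t)$ be a random walk with steps uniform on $\{-M,\ldots,M\}$. By \eqref{Ey}, $y_{X_t}$ is a bounded supermartingale, so it converges almost surely. The walk is recurrent and visits every integer infinitely often, so $y$ is constant. Its value $s$ lies in $[\eta,\alpha]$, where $g(s)>s$. This contradicts \eqref{Ey}.
\end{proof}

\subsection{The density profile of a component}

\begin{lemma}\label{Ldichotomy}
Let $c>1$. There are $A<\infty$, $\alpha>\theta(c)/2$ and $\lambda>1$, depending only on $c$, such that if $L\ge A\log n$ and $n$ is large, then with probability at least $1-n^{-2}$,
\[
|C|\ge\alpha n\qquad\text{or}\qquad p|\partial C|\ge\lambda|C|.
\]
\end{lemma}

\begin{proof}
Choose $b\in(1,c)$ and $\alpha$ with $\theta(c)/2<\alpha<\theta(b)$. Choose $\eta\in(0,\alpha)$ with $\lambda:=b(1-\eta)>1$, and $M\ge1$ with $c(2M+1)/(2M+2)>b$. Take $\eps$ from Lemma~\ref{Lliouville}, and set
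\[
A=\frac{3(M+1)}{\eps^2},\qquad m=\Bigl\lfloor\frac L{M+1}\Bigr\rfloor,\qquad h=(2M+1)m.
\]
Then $h<2L\le n$. For large $n$ we have $m\ge2\eps^{-2}\log n$ and, since $2Lp\to c$, also $hp\ge b$.

For $j\in\Z$, let $B_j$ be the arc $\{jm+1,\ldots,jm+m\}$, read modulo $n$. (These arcs wind around the circle repeatedly, and $m$ need not divide $n$.) The set $W_j=B_{j-M}\cup\cdots\cup B_{j+M}$ consists of $h$ distinct vertices, each within distance $L$ of every vertex of $B_j$. Define
\[
x_j=\frac{|C\cap B_j|}m,\qquad\text{so that}\qquad\bar x_j=\frac{|C\cap W_j|}h.
\]

Construct $C$ as in Lemma~\ref{Lthreshold}, and note that $\P(T_w\le r)\ge1-e^{-pr}\ge g(r/h)$. There are at most $n$ different arcs $B_j$. By \eqref{EH} and a union bound, outside an event of probability at most $n^2e^{-2\eps^2m}\le n^{-2}$ we have
\begin{equation}\label{Egood}
\frac1m\bigl|\{w\in B_j:T_w\le r\}\bigr|\ge g(r/h)-\eps\qquad\text{for all }j\in\Z\text{ and }r\in\{0,\ldots,h\}.
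\end{equation}
Suppose that \eqref{Egood} holds. As it holds for all $r$ at once, we may take $r=|C\cap W_j|$. A vertex $w\in B_j\setminus C$ has at least $r$ neighbors in $C$, and hence $T_w>r$. So every vertex counted in \eqref{Egood} belongs to $C$, which gives
\[
x_j\ge g(\bar x_j)-\eps\qquad\text{for all }j\in\Z.
\]

Lemma~\ref{Lliouville} leaves two cases. If $x_j\ge\alpha$ for all $j$, then $|C|=x_0+\cdots+x_{n-1}\ge\alpha n$, because $B_0,\ldots,B_{n-1}$ cover each vertex exactly $m$ times. If $x_j\le\eta$ for all $j$, then each $u\in C$ lies in some $B_j$ and has at least $|W_j\setminus C|\ge(1-\eta)h$ neighbors outside $C$. In this case $p|\partial C|\ge(1-\eta)hp|C|\ge\lambda|C|$.
\end{proof}

\subsection{Existence and absence of the giant component}

\begin{proof}[Proof of Theorem \ref{T}\textup{(ii)}]
Take $A,\alpha,\lambda$ from Lemma~\ref{Ldichotomy} and write $\rho=\rho(\lambda)<1$. Combining that lemma with Lemma~\ref{Lexplore}(b), we get, for large $n$ and all $k\ge1$,
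\begin{equation}\label{Egap}
\P(k<|C|<\alpha n)\le n^{-2}+\frac{\rho^k}{1-\rho}.
\end{equation}
Let $k_n=\lceil2\log n/\log(1/\rho)\rceil$, and call a component \emph{large} if it has more than $k_n$ vertices. Summing \eqref{Egap} over $v$, with $k=k_n$, shows that with high probability every large component has at least $\alpha n$ vertices.

Let $N$ be the number of vertices in large components, so that $\E(N)/n=\P(|C|>k_n)$. For fixed $k$, Lemma~\ref{Lexplore}(c) and \eqref{Egap} give
\[
\limsup_{n\to\infty}\bigl|\P(|C|>k_n)-\P(Z>k)\bigr|\le\frac{\rho^k}{1-\rho}.
\]
Letting $k\to\infty$, we find that $\E(N)/n\to\theta(c)$. Opening one edge merges at most two components, and so changes $N$ by at most $2k_n$. By \eqref{EES},
\[
\var(N)\le\frac{nD}2\,p\,(2k_n)^2\le2cnk_n^2=o(n^2).
\]
Hence $N/n\to\theta(c)$ in probability.

Since $0<\theta(c)<2\alpha$, we have $0<N<2\alpha n$ with high probability. Thus, with high probability, there is exactly one large component, and so $\Lambda^1=N$ and $\Lambda^2\le k_n$.
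\end{proof}

\begin{proof}[Proof of Theorem \ref{T}\textup{(iii)}]
We may assume that $a\le1$ and that $n$ is large, so that $D=2L$. Call $u\in V$ a \emph{cut} if all the edges $\{u-i,u+j\}$ with $i\ge0$, $j\ge1$ and $i+j\le L$ are closed. There are $L(L+1)/2$ such edges, so $u$ is a cut with probability $q=e^{-c(L+1)/4}$. Put $k=\lceil2q^{-1}\log n\rceil$. The assumption on $L$ gives $kL=o(n^a)$, and in particular $kL=o(n)$.

The edge sets associated with $v+L,v+2L,\ldots,v+kL$ are disjoint. So the probability that none of these vertices is a cut equals $(1-q)^k\le n^{-2}$. The same holds for $v-L,\ldots,v-kL$. If there is a cut in each list, the component of $v$ is confined between the two cuts and has at most $2kL$ vertices. Summing over $v$, we conclude that $\P(\Lambda^1>2kL)\le2/n$.
\end{proof}

\end{document}
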